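\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lt}{\mathcal{L}^2}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Unique continuation for fractional elliptic operators]{A short proof of strong unique continuation for fractional powers of elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Yu's strong unique continuation theorem for fractional powers of elliptic operators with Lipschitz coefficients, in which a cosine transform of the resolvent replaces the degenerate extension, the weighted frequency function and the blow-up.
\end{abstract}

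\maketitle

\tableofcontents

\section{Introduction}

A harmonic function on a connected open set is determined by its Taylor series at one point. This rigidity survives when analyticity is lost: a nontrivial solution of $\dv(A\nabla v)=0$, with $A$ Lipschitz and uniformly elliptic, has no zero of infinite order. The subject begins with Carleman \cite{Ca}. The Lipschitz case is due to Aronszajn--Krzywicki--Szarski \cite{AKS}, and Garofalo--Lin \cite{GL} gave a variational proof.

Yu \cite{Yu} proved the same property for $L^su=0$, where $L=-\dv(A\nabla)$ and $0<s<1$. That proof passes to the extension of Caffarelli--Silvestre and Stinga--Torrea \cite{CS,ST}, which solves an equation with the degenerate or singular weight $|y|^{1-2s}$, and establishes a monotonicity formula for this equation. The formula controls the extension, not its trace $u$. To return to $u$ one needs a blow-up, the regularity theory of Fabes--Kenig--Serapioni \cite{FKS}, and the asymptotics of Fall--Felli \cite{FF} for the fractional Laplacian.

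R\"uland \cite{Ru}, for $C^2$ coefficients, and Garc\'ia-Ferrero--R\"uland \cite{GR}, for Lipschitz coefficients, treat equations with potentials. They also use the extension and a blow-up, with weighted Carleman estimates in place of monotonicity. Prasad \cite{Pr} recently avoided the extension for $(-\Delta)^s$ with critical potentials, relying on the explicit Riesz kernel and on the analyticity of $s$-harmonic functions.

Our purpose is to show that Yu's theorem needs neither a weighted equation nor a compactness argument.

To explain the method, note that if $\dv(A\nabla w)=k^2w$, then $\cos(ky)w(x)$ solves the \textit{uniformly elliptic} equation
\begin{equation}\label{lift}
\dv_x(A(x)\nabla_xV)+\partial_y^2V=0.
\end{equation}
In the region where $L^su=0$, Balakrishnan's formula writes a multiple of $u$ as a superposition $\int_0^\infty w_k\,dk$ of exactly such functions, and they decay exponentially in $k$. Hence
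$$V(x,y)=\int_0^\infty k^2\cos(ky)\,w_k(x)\,dk$$
solves \eqref{lift}, whatever the value of $s$. Its Taylor coefficients in $y$ are multiples of $Lu,L^2u,\dots$, and an integration by parts shows that these inherit from $u$ any zero of infinite order. So $V$ has a zero of infinite order in $\R^{n+1}$, and the second-order theorem applies.

Throughout, $A$ is a real symmetric matrix field which is locally Lipschitz and satisfies $\Lambda^{-1}I\le A\le\Lambda I$. The following is the main theorem of \cite{Yu} (Theorem 1.4 there, where $u\not\equiv0$ is tacitly assumed).

\begin{thm}\label{main}
Let $n\ge1$, $s\in(0,1)$ and $L=-\dv(A\nabla)$ on $\R^n$. Suppose that $u\in H^s(\R^n)$ solves $L^su=0$ in an open set $\omega$. If $u$ has infinite vanishing order at a point of $\omega$, then $u=0$ in $\R^n$.
\end{thm}

The same proof gives the companion result for bounded Lipschitz domains \cite[Theorem 1.5]{Yu}, without its regularity assumptions on the domain and on $u$.

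\begin{thm}\label{domain}
Let $s\in(0,1)$, let $\Omega\subset\R^n$ be open and connected, and let $L=-\dv(A\nabla)$ on $\Omega$ with the Dirichlet condition. Suppose that $u\in\Lt(\Omega)$ solves $L^su=0$ in an open set $\omega\subset\Omega$. If $u$ has infinite vanishing order at a point of $\omega$, then $u=0$ in $\Omega$.
\end{thm}

The only unique continuation result we use is the classical second-order theorem. Its short proof is recalled in the appendix, so that the whole argument rests on the spectral theorem and textbook facts about Sobolev spaces and weak solutions. We do not recover Yu's weighted monotonicity formula, and we do not treat potentials.

\begin{rem}
The individual tools are known. The resolvent formula is Balakrishnan's \cite{Ba}, and Lemma \ref{decay} is an estimate of Agmon type \cite{Ag}. Landis--Oleinik \cite{LO} and F.-H.~Lin \cite{Li} reduced parabolic unique continuation to an elliptic equation in one more variable. Our last step, with $e^{-y\sqrt L}$, is familiar from proofs of antilocality; compare Masuda \cite{Ma}.

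The closest arguments are those of Feizmohammadi--Ghosh--Krupchyk--Uhlmann \cite{FGKU} and of Y.-H.~Lin--Liu \cite{LL}. They apply integer powers of $L$ to a fractional relation and obtain vanishing moments of the heat semigroup and of the resolvent, respectively. There the coefficients are smooth and the data vanish on an open set. What we add is the treatment of a single point and of Lipschitz coefficients: the moments are only shown to vanish to infinite order (Lemma \ref{moments}), and the function $V$ makes this sufficient.
\end{rem}

Section 2 contains the definitions and introduces the functions $w_k$. Section 3 proves the two estimates we need. Theorem \ref{main} is proved in Section 4, and Theorem \ref{domain} in Section 5.

\section{Preliminaries and the resolvent decomposition}

All functions are real-valued; for complex $u$ one treats the real and imaginary parts separately.

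\begin{defi}
A function $v\in\Lt_{loc}$ has \textit{infinite vanishing order} at $x_0$, or is \textit{flat} at $x_0$, if $\|v\|_{\Lt(B_r(x_0))}=O(r^m)$ as $r\to0$ for every $m$.
\end{defi}

\begin{thm}[\cite{AKS,GL}; see the appendix]\label{classical}
Let $G\subset\R^d$, $d\ge2$, be open and connected, and let $M$ be a symmetric, uniformly elliptic, locally Lipschitz matrix field on $G$. If $V\in H^1_{loc}(G)$ is a weak solution of $\dv(M\nabla V)=0$ and is flat at a point of $G$, then $V=0$ in $G$.
\end{thm}

It costs nothing to work on a connected open set $\Omega\subset\R^n$; for Theorem \ref{main} take $\Omega=\R^n$. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $\Lt(\Omega)$. The operator $L=-\dv(A\nabla)$ is self-adjoint and nonnegative on
$$\Dom(L)=\{v\in H^1_0(\Omega):\dv(A\nabla v)\in\Lt(\Omega)\}\supset C_c^\infty(\Omega),$$
and $\Dom(L^{1/2})=H^1_0(\Omega)$. It is injective, because a function in $H_0^1(\Omega)$ with zero gradient is zero. Thus its spectral measure $E$ is carried by $(0,\infty)$, and $f(L)=\int f(\lambda)\,dE(\lambda)$. When $\Omega=\R^n$, interpolation between $\Lt$ and $H^1$ gives $\Dom(L^{s/2})=H^s(\R^n)$ \cite[Chapter 1]{LM}.

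\begin{defi}\label{sol}
A function $u\in\Lt(\Omega)$ \textit{solves $L^su=0$ in $\omega$} if $(u,L^s\phi)=0$ for every $\phi\in C_c^\infty(\omega)$.
\end{defi}

For $u\in\Dom(L^{s/2})$ this is the usual weak formulation $(L^{s/2}u,L^{s/2}\phi)=0$. Until Section 5 we fix such a solution $u\in\Dom(L^{s/2})$, and we put
$$w_k:=k^{1-2s}L^s(L+k^2)^{-1}u\quad(k>0),\qquad c_s:=\int_0^\infty\frac{t^{1-2s}}{1+t^2}\,dt<\infty.$$

\begin{lem}\label{resolvent}
The functions $w_k$ have the following properties.
\begin{enumerate}
\item[(a)] $\|w_k\|\le\|u\|/k$, and $\int_0^\infty(w_k,g)\,dk=c_s(u,g)$ for every $g\in\Lt(\Omega)$.
\item[(b)] The map $k\mapsto w_k$ is continuous with values in $H^1_{loc}(\omega)$.
\item[(c)] $\dv(A\nabla w_k)=k^2w_k$ weakly in $\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $\lambda>0$ the multiplier $k^{1-2s}\lambda^s/(\lambda+k^2)$ is positive, and it is at most $1/k$ because $\lambda^s(k^2)^{1-s}\le\lambda+k^2$. Its integral in $k$ equals $c_s$, by the substitution $k=t\sqrt\lambda$. Now apply Fubini's theorem with the finite signed measure $(E(\cdot)u,g)$.

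(b) The multiplier taking $L^{s/2}u$ to $L^{1/2}w_k$ is $k^{1-2s}\lambda^{(1+s)/2}/(\lambda+k^2)$. Like the one in (a), it is continuous in $k$ and bounded in $\lambda$, locally uniformly in $k$. Hence $k\mapsto w_k$ is even continuous into $H^1_0(\Omega)$.

(c) For $\phi\in C_c^\infty(\omega)$ we have $(w_k,(L+k^2)\phi)=k^{1-2s}(u,L^s\phi)=0$.
\end{proof}

\section{The moments}

Translate the point in question to the origin, and fix a ball $B$ centered at $0$ with $\overline B\subset\omega$. We first show that $w_k$ decays exponentially in $k$ on $B$.

\begin{lem}\label{decay}
There are $C,\delta>0$ such that $\|w_k\|_{H^1(B)}\le C\|u\|/\sinh(\delta k)$ for all $k>0$.
\end{lem}

\begin{proof}
Multiplying a cutoff function by a small constant, we find $\theta\in C_c^\infty(\omega)$ which equals a constant $\delta>0$ on $B$ and satisfies $A\nabla\theta\cdot\nabla\theta\le1$. Then $\psi=\sinh(k\theta)$ belongs to $C_c^\infty(\omega)$, and $A\nabla\psi\cdot\nabla\psi\le k^2(1+\psi^2)$. Testing Lemma \ref{resolvent}(c) with $\psi^2w_k$ gives
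$$\int A\nabla(\psi w_k)\cdot\nabla(\psi w_k)=\int(A\nabla\psi\cdot\nabla\psi-k^2\psi^2)\,w_k^2\le k^2\|w_k\|^2\le\|u\|^2.$$
The functions $\psi w_k$ are supported in a fixed compact set, so $\|\psi w_k\|_{H^1}\le C\|u\|$ by Poincar\'e's inequality. Finally, $\psi=\sinh(\delta k)$ on $B$.
\end{proof}

We may therefore define, with absolutely convergent integrals,
$$u_0:=c_su,\qquad u_j:=\int_0^\infty k^{2j}w_k\,dk\in H^1(B)\quad(j\ge1).$$
If $\phi\in\Dom(L)$ has compact support in $B$, then so does $L\phi$, and Lemma \ref{resolvent}(c) gives $k^2(w_k,\phi)=-(w_k,L\phi)$. Multiply by $k^{2j}$ and integrate in $k$, using Lemma \ref{resolvent}(a) when $j=0$. The result is
\begin{equation}\label{chain}
\int_Bu_{j+1}\,\phi=-\int_Bu_j\,L\phi\qquad(j\ge0).
\end{equation}
In particular, $\dv(A\nabla u_j)=u_{j+1}$ weakly in $B$ for $j\ge1$.

\begin{lem}\label{moments}
If $u$ is flat at $0$, then every $u_j$ is flat at $0$.
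\end{lem}

\begin{proof}
Suppose that $u_j$ is flat, as is true for $j=0$. For small $r$ take $\eta\in C_c^\infty(B_{2r})$ with $0\le\eta\le1$, $\eta=1$ on $B_r$ and $\|\eta\|_{C^2}\le Cr^{-2}$. The product rule gives
$$\dv(A\nabla(\eta u_{j+1}))=\eta\,u_{j+2}+2A\nabla\eta\cdot\nabla u_{j+1}+u_{j+1}\dv(A\nabla\eta).$$
Since $A$ is Lipschitz on $B$ and $u_{j+1},u_{j+2}\in H^1(B)$, the right-hand side has $\Lt$ norm at most $C_jr^{-2}$, with $C_j$ independent of $r$. So $\phi=\eta u_{j+1}$ is admissible in \eqref{chain}, and
$$\int_{B_r}u_{j+1}^2\le\int_Bu_{j+1}\,\phi=-\int_{B_{2r}}u_j\,L\phi\le C_jr^{-2}\|u_j\|_{\Lt(B_{2r})}.$$
Hence $u_{j+1}$ is flat.
\end{proof}

\section{The cosine transform}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be flat at $0$, and define on $B\times\R$
$$V(x,y):=\int_0^\infty k^2\cos(ky)\,w_k(x)\,dk.$$
For each $k$ the integrand solves \eqref{lift}. By Lemma \ref{decay} the integral converges absolutely in $H^1(B\times(-T,T))$ for every $T$, so $V$ solves \eqref{lift} as well.

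Fix $m\ge1$ and recall that $|\cos t-\sum_{j<m}(-1)^jt^{2j}/(2j)!|\le t^{2m}$ for all real $t$. For small $r$ and $|y|\le r$, this and Lemmas \ref{decay} and \ref{moments} give
$$\|V(\cdot,y)\|_{\Lt(B_r)}\le\sum_{j=1}^{m}\|u_j\|_{\Lt(B_r)}+r^{2m}\int_0^\infty k^{2m+2}\|w_k\|_{\Lt(B)}\,dk=O(r^{2m}).$$
Thus $V$ is flat at the origin of $\R^{n+1}$. By Theorem \ref{classical}, $V=0$ in $B\times\R$.

It remains to undo the transforms. Let $\phi\in C_c^\infty(B)$, and let $\sigma=(E(\cdot)u,\phi)$, a finite signed measure on $(0,\infty)$. The function $k\mapsto k^2(w_k,\phi)$ is continuous and integrable, and its cosine transform vanishes. It is therefore zero, which means that
$$\int_0^\infty\frac{\lambda^s}{\lambda+t}\,d\sigma(\lambda)=0\qquad\text{for all }t>0.$$
Differentiating repeatedly at $t=1$, we see that the finite measure $\lambda^s(1+\lambda)^{-1}d\sigma$ annihilates every polynomial in $(1+\lambda)^{-1}\in(0,1)$. By the Weierstrass approximation theorem, $\sigma=0$.

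Now put $P(\cdot,y):=e^{-y\sqrt L}u$. This is a smooth function of $y>0$ with values in $\Dom(L)$, and $\partial_y^2P=LP$. So $P$ solves \eqref{lift} in all of $\Omega\times(0,\infty)$. It vanishes in $B\times(0,\infty)$, because $(P(\cdot,y),\phi)=\int e^{-y\sqrt\lambda}\,d\sigma=0$ for every $\phi$ as above. Theorem \ref{classical} gives $P=0$, and letting $y\to0$ yields $u=0$.
\end{proof}

\section{The case of bounded domains}

Sections 2--4 were written for any connected open $\Omega$. They already prove Theorem \ref{domain} for $u\in\Dom(L^{s/2})$, and in particular for $u\in H^1_0(\Omega)$. A few more lines remove this assumption.

\begin{proof}[Proof of Theorem \ref{domain}]
The assumption $u\in\Dom(L^{s/2})$ was used only to prove Lemma \ref{resolvent}(b), so it suffices to prove that statement for $u\in\Lt(\Omega)$. In this case $k\mapsto w_k$ is still continuous into $\Lt(\Omega)$, and $(w_k,(L+k^2)\phi)=0$ for $\phi\in C_c^\infty(\omega)$. By density, the identity holds for all $\phi\in H^2$ with compact support in $\omega$.

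Fix $\chi\in C_c^\infty(\omega)$. Every $g\in\Dom(L)$ lies in $H^2_{loc}(\Omega)$ by interior regularity \cite[Theorem 8.8]{GT}. Taking $\phi=\chi g$, we obtain
$$(\chi w_k,(L+1)g)=\big(w_k,\ (1-k^2)\chi g+2A\nabla\chi\cdot\nabla g+g\dv(A\nabla\chi)\big).$$
The right-hand side is a bounded functional of $g\in H^1_0(\Omega)$ which depends continuously on $k$. Let $h_k\in H^1_0(\Omega)$ represent it in the inner product $\int(A\nabla h\cdot\nabla g+hg)$. Then $\chi w_k-h_k$ is orthogonal to the range of $L+1$, which is $\Lt(\Omega)$. So $\chi w_k=h_k$ is continuous in $k$ with values in $H^1_0(\Omega)$.
\end{proof}

\appendix

\section{The second-order theorem}

Nothing in this appendix is new. It is the frequency argument of Almgren and Garofalo--Lin \cite{GL}, written with the customary vector field $\beta$, which also appears in \cite{Yu}.

\begin{proof}[Proof of Theorem \ref{classical}]
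We have $V\in H^2_{loc}(G)$ by \cite[Theorem 8.8]{GT}, which justifies the integrations by parts below. Let $V$ be flat at $z_0$. After an affine change of variables, $z_0=0$ and $M(0)=I$. We show that $V=0$ in every ball $B_R$ with $\overline{B_R}\subset G$. The distortion of the change of variables is controlled by ellipticity, so it follows that the set of flat points is both open and closed in $G$, and that $V=0$.

Put
$$\nu=\frac z{|z|},\quad\mu=M\nu\cdot\nu,\quad\beta=\frac{Mz}{\mu},\quad e=M\nabla V\cdot\nabla V,\quad q=M\nabla V\cdot\nu.$$
As $M$ is Lipschitz and $M(0)=I$, we have $\mu=1+O(|z|)$, $\nabla\mu=O(1)$ and $\nabla\beta=I+O(|z|)$ almost everywhere in $B_R$. The functions
$$H(r):=\int_{\partial B_r}\mu V^2=\frac1r\int_{B_r}\dv(V^2Mz),\qquad D(r):=\int_{B_r}e=\int_{\partial B_r}Vq$$
are locally absolutely continuous on $(0,R)$. Differentiating $rH$ gives
\begin{equation}\label{height}
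rH'=(d-1+O(r))H+2rD.
\end{equation}
The equation for $V$ yields Rellich's identity
\begin{align*}
\dv\big(e\beta-2(\beta\cdot\nabla V)M\nabla V\big)&=e\dv\beta+\beta_l\,\partial_lM_{ij}\,\partial_iV\partial_jV-2\,\partial_i\beta_l\,M_{ij}\,\partial_lV\partial_jV\\
&=(d-2+O(|z|))\,e.
\end{align*}
On $\partial B_r$ we have $\beta\cdot\nu=r$ and $\beta\cdot\nabla V=rq/\mu$, so integration over $B_r$ gives
\begin{equation}\label{energy}
rD'=(d-2+O(r))D+2r\int_{\partial B_r}q^2/\mu.
\end{equation}
By Cauchy--Schwarz, $D^2\le H\int_{\partial B_r}q^2/\mu$. Together with \eqref{height} and \eqref{energy}, this shows that $N:=rD/H$ satisfies $N'\ge-CN$ almost everywhere on $\{H>0\}$.

Suppose that $H(b)>0$ for some $b<R$, and let $(a,b]$ be the largest interval ending at $b$ on which $H>0$. There $N\le e^{CR}N(b)$, so \eqref{height} gives $rH'\le KH$ for a constant $K$. Hence $H(r)\ge H(b)(r/b)^K$ on $(a,b]$. Continuity of $H$ forces $a=0$, and then this lower bound contradicts flatness. Thus $H=0$ on $(0,R)$.
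\end{proof}

\end{document}
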